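\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ol}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\G}{\mathsf G}
\newcommand{\W}{\mathsf W}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ir}[1]{\int_{\R^2}{#1}\;dx}
\newcommand{\is}[1]{\int_{\Sp^2}{#1}\;d\mu}

\begin{document}
\title{The Onofri inequality in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Onofri's inequality is the first of a sequence of sharp inequalities which imply that, on a line bundle over the round two-sphere, the determinant of the Dolbeault Laplacian is largest for the metric of constant curvature. We solve this extremal problem for holomorphic vector bundles of any rank, by passing to the endpoint of a new family of optimal interpolation inequalities for Gram determinants. Applied to an auxiliary bundle, the result yields a conformally invariant Onofri inequality for matrix-valued functions, with its optimal constants and all its extremals. Neither positivity of the curvature nor stability of the bundle is assumed.
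\end{abstract}

\noindent\emph{Keywords:} Onofri inequality; regularized determinants; holomorphic vector bundles; block Toeplitz determinants; interpolation; extremal metrics; optimal constants

\smallskip\noindent\emph{Mathematics Subject Classification (2020):} 58J52; 26D10; 32L05; 47B35

\section{Introduction and main results}

Identify the sphere $\Sp^2$ with $\C\cup\{\infty\}$, and write $z=x_1+i\,x_2$. According to \emph{Onofri's inequality} \cite{Onofri}, every smooth real function $u$ on $\Sp^2$ satisfies
\begin{equation}\label{Onofri}
\log\is{e^u}-\is u\le\frac1{16\,\pi}\ir{|\nabla u|^2}\,,\qquad d\mu:=\frac{dx}{\pi\,(1+|z|^2)^2}\,.
\end{equation}
Equality means that $e^u$ is a multiple of the Jacobian $J_\gamma:=\gamma^*d\mu/d\mu$ of a M\"obius transformation~$\gamma$.

This is the case $N=1$ of a sequence of inequalities. Let $\mathsf D_N(e^u)$ be the determinant of the Hermitian form
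\begin{equation}\label{Form}
f\mapsto\is{f^*\,e^u\,f\,(1+|z|^2)^{1-N}}
\end{equation}
on polynomials $f(z)$ of degree less than $N$, normalized by $\mathsf D_N(1)=1$. R.~Berman proved in \cite{Berman} that
\begin{equation}\label{Berman}
\log\mathsf D_N(e^u)-N\is u\le\frac N{N+1}\,\frac1{8\,\pi}\ir{|\nabla u|^2}\,.
\end{equation}
The case $N=2$ was also obtained by S.-Y.~A.~Chang and C.~Gui \cite{ChangGui}.

\medskip Inequality \eqref{Berman} answers a spectral question. Motivated by the arithmetic Riemann--Roch theorem, H.~Gillet and C.~Soul\'e \cite{GS} asked for upper bounds on the regularized determinant of the Laplacian of a holomorphic vector bundle, as the metric of the bundle varies. For line bundles on the sphere, they obtained a bound under rotational symmetry. H.~Fang \cite{Fang} removed this assumption and conjectured that the maximum is attained at the metric of constant curvature, which follows from \eqref{Berman}. See \cite{Onofri,OPS} for the older link between \eqref{Onofri} and determinants.

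In this note we determine the optimal bound, and the metrics which achieve it, for every holomorphic vector bundle on the round sphere. We also find the form taken by \eqref{Onofri} and \eqref{Berman} in this setting.

\medskip We give the line bundle $\Ol(k)$ its Fubini--Study metric $|f|^2\,(1+|z|^2)^{-k}$, identify the canonical bundle $K$ with $\Ol(-2)$, and write $E(k):=E\otimes\Ol(k)$. Let $E$ be a holomorphic vector bundle of rank $r$ on $\Sp^2$ with a smooth Hermitian metric $h$. Sections and $(0,1)$-forms are given the norms
\[
\|s\|^2=\is{|s|_h^2}\,,\qquad\|a\,d\bar z\|^2=\frac1\pi\ir{|a|_h^2}\,.
\]
With this choice, $\Delta:=\db^*\db$ acts on functions as the nonnegative Laplace--Beltrami operator of the unit sphere. If $\zeta(s)=\sum\lambda^{-s}$ is the zeta function of the positive eigenvalues of $\Delta$ on $E$, we set
\[
\tau(E,h):=\log{\det}'\Delta=-\,\zeta'(0)\,.
\]
By Grothendieck's theorem \cite{Grothendieck}, there are unique integers $n_1\ge\dots\ge n_r$ such that
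\begin{equation}\label{Split}
E\simeq\Ol(n_1-1)\oplus\dots\oplus\Ol(n_r-1)\,.
\end{equation}
Thus $H^1(E)=0$ if and only if $n_r\ge0$. We call a metric \emph{standard} if some isomorphism \eqref{Split} is an isometry onto the orthogonal sum of the Fubini--Study metrics. With $\zeta_R$ the Riemann zeta function, let
\[
\alpha_n:=-\,4\,\zeta_R'(-1)+\frac{n^2}2-\sum_{l=1}^n(2\,l-n)\log l\,,\qquad n\ge0\,.
\]
Our first result solves the extremal problem.

\begin{theorem}\label{Thm:Max}
For every holomorphic vector bundle $E$ on $\Sp^2$ and every smooth Hermitian metric $h$ on $E$,
\begin{equation}\label{Max}
\tau(E,h)\le\sum_{i=1}^r\alpha_{|n_i|}\,.
\end{equation}
Equality holds if and only if $h$ is standard.
\end{theorem}

Since it is valid in all ranks, this inequality improves itself. Fix a standard metric $h_0$ and let
\[
\varphi_h:=\log\det(h_0^{-1}h)\,,\qquad\dd:=\sum_{i=1}^r(|n_i|+1)=r+\dim H^0(E)+\dim H^1(E)\,.
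\]
Another choice of $h_0$ changes $\varphi_h$ by a constant.

\begin{theorem}\label{Thm:Onofri}
For every $E$ and $h$ as above,
\begin{equation}\label{Main}
\tau(E,h)+\frac1{8\,\pi\,\dd}\ir{|\nabla\varphi_h|^2}\le\sum_{i=1}^r\alpha_{|n_i|}\,.
\end{equation}
Assume that $H^1(E)=0$ and $H^0(E)\neq0$. Then equality holds if and only if, for some isomorphism \eqref{Split} and some M\"obius transformation $\gamma$, the summands are orthogonal and the $i$-th one carries the Fubini--Study metric multiplied by $J_\gamma^{(n_i+1)/2}$. In particular, the constant $1/(8\,\pi\,\dd)$ is then optimal.
\end{theorem}

\begin{example}
If $E=\Ol(N-1)$, then \eqref{Main} is equivalent to \eqref{Berman}. Now let $E$ be trivial of rank $r$ and $h=e^u$, where $u$ takes its values in the Hermitian $r\times r$ matrices. Define
\[
\W[u]:=\frac1\pi\ir{\sum_{i,j}\Psi(\lambda_i-\lambda_j)\,\big|(\partial_{\bar z}u)_{ij}\big|^2}\,,\qquad\Psi(t):=\frac{e^t-1-t}{t^2}\,,
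\]
where the entries are computed at each point in an orthonormal eigenbasis of $u$, with eigenvalues $\lambda_i$. If $u^\circ$ is the trace-free part of $u$, then \eqref{Main} becomes
\begin{equation}\label{Matrix}
\log\det\is{e^u}-\is{\tr u}\le\frac1{16\,\pi\,r}\ir{|\nabla\tr u|^2}+\W[u^\circ]\,.
\end{equation}
For $r=1$ this is \eqref{Onofri}. For $r\ge2$, the energy $\W$ is not homogeneous and grows only linearly along some rays. Both coefficients on the right are optimal: see Corollary~\ref{Cor:Toeplitz}.
\end{example}

The energy $\W$ is Donaldson's functional \cite{Donaldson}. When $E$ has no cohomology, $-\tau$ reduces to this functional up to a constant, and Theorem~\ref{Thm:Max} follows from its convexity. Otherwise the Gram determinants of the cohomology compete with it. To our knowledge, the maximum of $\tau$ had not been identified for any bundle of rank $r\ge2$ with nonzero cohomology. The proof of \eqref{Berman} in \cite{Berman} uses plurisubharmonic envelopes and Berndtsson's convexity theorem along geodesics of positively curved metrics on a line bundle. These tools play no role here.

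\medskip Our method resembles that of M.~del Pino and J.~Dolbeault \cite{dPD}. They reach an Onofri inequality in $\R^d$ by normalizing optimal Gagliardo--Nirenberg inequalities by their extremals and sending the exponent to infinity. In our problem, Gram determinants take the place of the norms, and the degree takes the place of the exponent. Assume that $H^1(E)=0$. For $k\ge0$, let $\G_k(h)$ be the Gram determinant of a basis of $H^0(E(k))$ for the metric $h$, divided by its value for $h_0$. The determinant of the empty basis is $1$. The family that we need is the following one.

\begin{theorem}\label{Thm:Interp}
Assume that $H^1(E)=0$. For all integers $0\le j<k<l$ and every metric $h$,
\begin{equation}\label{Interp}
\G_j(h)^{1-\theta}\;\G_l(h)^\theta\le\G_k(h)\quad\mbox{with}\quad\theta=\frac{k-j}{l-j}\,.
\end{equation}
Equality holds for all standard metrics.
\end{theorem}

We have not found \eqref{Interp} in the literature, even for $r=1$. Its endpoint is Theorem~\ref{Thm:Max}, since we shall see that
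\begin{equation}\label{Endpoint}
1\le\lim_{k\to+\infty}\frac{\G_k(h)^2}{\G_0(h)\,\G_{2k}(h)}=e^{\tau(E,h_0)-\tau(E,h)}\,.
\end{equation}
There is a precedent on the circle, where H.~Widom \cite{Widom} observed that the Lebedev--Milin inequality follows from the monotone convergence of normalized Toeplitz determinants in Szeg\H o's theorem. The analogy with Szeg\H o's theorem was one of the motivations of \cite{Fang}. Limits of large degree are also familiar from the theory of balanced metrics \cite{Wang,Berman}.

The passage from \eqref{Max} to \eqref{Main} combines two classical constructions, the universal extension of $E$ by $K$ and the osculating flag of a linear system \cite[Chapter~2, \S4]{GH}, with a suitable choice of weights on the flag.

\section{Proof of Theorem~\ref{Thm:Interp}}\label{Sec:Interp}

Fix an isomorphism \eqref{Split} for which $h_0$ is the Fubini--Study metric. Over $\C$, the metric $h$ is given by a positive matrix $H(z)$. The space $V_k:=H^0(E(k))$ consists of the columns $f=(f_1,\dots,f_r)$ of polynomials with $\deg f_i<n_i+k$, and its norm is
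\[
\|f\|_k^2=\is{f^*Hf\,(1+|z|^2)^{-k}}\,.
\]
We have to show that $\log\G_k$ is concave in $k$. Fix $k\ge1$ and put $N_i:=n_i+k\ge1$. The sequence
\[
0\longrightarrow V_{k-1}\stackrel\iota\longrightarrow V_k\oplus V_k\stackrel p\longrightarrow V_{k+1}\longrightarrow0\,,\qquad\iota f:=(z\,f,-f)\,,\quad p(f,g):=f+z\,g\,,
\]
is exact. Whatever $h$ may be, the map $\iota$ is an isometry, and
\begin{equation}\label{Pythagoras}
\|p(f,0)\|_{k+1}^2+\|p(0,f)\|_{k+1}^2=\|f\|_k^2\quad\forall\,f\in V_k\,.
\end{equation}
The square of the quotient norm on $V_{k+1}$ is $f\mapsto\langle(pp^*)^{-1}f,f\rangle_{k+1}$. Computing the Gram determinant of $V_k\oplus V_k$ in a basis adapted to the sequence, we obtain
\begin{equation}\label{Ratio}
\frac{\G_{k-1}(h)\,\G_{k+1}(h)}{\G_k(h)^2}=\frac{\det(pp^*)_h}{\det(pp^*)_{h_0}}\,.
\end{equation}
The number $\det(pp^*)$ is invariant under holomorphic isometries, so this ratio is $1$ for all standard metrics.

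Let us compute the denominator. In $H^0(\Ol(N-1))$ the monomials are orthogonal, and $z^a$ has squared norm $a!\,(N-1-a)!/N!$. Hence $pp^*$ acts on $z^a\in H^0(\Ol(N))$ as multiplication by $\frac{N-a}{N+1}+\frac a{N+1}=\frac N{N+1}$, and
\[
\det(pp^*)_{h_0}=\prod_{i=1}^r\Big(\frac{N_i}{N_i+1}\Big)^{N_i+1}\,.
\]

We now return to the metric $h$. Let $V_k^i\subset V_k$ be defined by $f_{i+1}=\dots=f_r=0$, and let $\Pi_i$ be the orthogonal projection of $V_{k+1}$ onto $V_{k+1}^i$. The map $p$ sends $V_k^i\oplus V_k^i$ into $V_{k+1}^i$. By \eqref{Pythagoras}, its restriction to this subspace has squared Hilbert--Schmidt norm $N_1+\dots+N_i$. Therefore
\begin{equation}\label{Sigma}
\sigma_i:=\tr(\Pi_i\,pp^*)-(N_1+\dots+N_i)=\big\|\Pi_i\,p|_{(V_k^i\oplus V_k^i)^\perp}\big\|_{\rm HS}^2\ge0\,,
\end{equation}
and $\sigma_0=\sigma_r=0$. Consider the positive operator
\[
\Lambda:=\sum_{i=1}^r\Big(1+\frac1{N_i}\Big)(\Pi_i-\Pi_{i-1})\,.
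\]
As $\Pi_i-\Pi_{i-1}$ has rank $N_i+1$, the ratio \eqref{Ratio} is equal to $\det(\Lambda\,pp^*)$. We apply the inequality $\log t\le t-1$ to the eigenvalues of $\Lambda^{1/2}pp^*\Lambda^{1/2}$ and sum by parts:
\[
\log\det(\Lambda\,pp^*)\le\sum_{i=1}^r\Big(1+\frac1{N_i}\Big)(\sigma_i-\sigma_{i-1})=\sum_{i=1}^{r-1}\Big(\frac1{N_i}-\frac1{N_{i+1}}\Big)\,\sigma_i\le0\,.
\]
The last step uses $N_i\ge N_{i+1}$. This proves Theorem~\ref{Thm:Interp}. For later use, we note that if the ratio \eqref{Ratio} is $1$, then
\begin{equation}\label{Equality}
pp^*=\Lambda^{-1}\,,\quad\mbox{and}\quad\sigma_i=0\quad\mbox{whenever}\quad n_i>n_{i+1}\,.
\end{equation}

\section{Proof of Theorem~\ref{Thm:Max}}

If $F_h$ is the Chern curvature of $h$, we define the endomorphism $\Theta_h$ by $\frac i{2\pi}F_h=\Theta_h\,d\mu$. For instance, $\Theta=k$ on $\Ol(k)$, and $\Theta_{e^\psi h}=\Theta_h+\Delta\psi$ for any real function $\psi$. We shall rely on the following known facts.

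\medskip\noindent(i) \emph{Anomaly formula} \cite{Quillen,BGS}. Let $h_t$ be a smooth path of metrics and $v:=h_t^{-1}\dot h_t$. Let $\Gamma_q$ be the Gram determinant of the harmonic representatives of a fixed basis of $H^q(E)$. Then
\[
\frac d{dt}\,\tau(E,h_t)=\frac d{dt}\log\frac{\Gamma_0}{\Gamma_1}-\is{\tr\big(v\,(\Theta_{h_t}+1)\big)}\,.
\]

\noindent(ii) \emph{Bergman kernel expansion} (\cite{Wang}, \cite[Section~4.1]{MM}). Let $B_k:=\sum_e\langle\,\cdot\,,e\rangle\,e$, where the scalar product is pointwise and $e$ runs through an orthonormal basis of $H^0(E(k))$. As $k\to+\infty$,
\[
B_k=k+1+\Theta_h+O(1/k)\,,
\]
uniformly on $\Sp^2$ and along compact smooth paths of metrics.

\medskip\noindent(iii) \emph{Gauss--Codazzi equations} \cite[Chapter~I, \S6]{Kobayashi}. Suppose that $E=\bigoplus L_j$ is a smooth orthogonal decomposition in which the only off-diagonal blocks of $\db$ are $(0,1)$-forms $\beta_j$ with values in $\mathrm{Hom}(L_{j-1},L_j)$. The diagonal blocks of $\db$ are holomorphic structures on the $L_j$, and the diagonal blocks of $\Theta_h$ are
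\[
\Theta_{L_j}+\beta_j\,\beta_j^*-\beta_{j+1}^*\,\beta_{j+1}\,.
\]
Here the forms are evaluated on a unit $(0,1)$-vector. In particular, the curvature of a holomorphic subbundle is at most the compression of the ambient curvature. Moreover, if $P_j$ is the orthogonal projection onto $S_j:=\bigoplus_{i\ge j}L_i$, then
\begin{equation}\label{ChernWeil}
\is{\tr(P_j\,\Theta_h)}=\deg S_j+\|\beta_j\|^2\,.
\end{equation}

\noindent(iv) \emph{Serre duality} \cite[\S1.2.1]{GS}. We have $\tau(K\otimes E^*)=\tau(E)$ for the induced metric. This operation changes the signs of the $n_i$ and of $\varphi_h$.

\medskip\noindent(v) \emph{The Fubini--Study metric.} We have $\tau(\Ol(n-1))=\alpha_{|n|}$. We recall the computation in our normalization. By (iv) we may take $n\ge0$. The positive eigenvalues are $l\,(l+n)$, with $l\ge1$ and multiplicity $2\,l+n$. Writing $2\,a\,b=a^2+b^2-(a-b)^2$ with $a=l^{-s}$ and $b=(l+n)^{-s}$, we get
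\[
\zeta(s)=2\,\zeta_R(2s-1)-\frac12\sum_{l=1}^n(2\,l-n)\,l^{-2s}-\frac12\sum_{l\ge1}(2\,l+n)\,\big(l^{-s}-(l+n)^{-s}\big)^2\,.
\]
The last term is $-\,n^2s^2\,\zeta_R(1+2s)+O(s^2)=-\,n^2s/2+O(s^2)$, so that $-\zeta'(0)=\alpha_n$.

\medskip Assume first that $H^1(E)=0$. Join $h_0$ to $h_1=h$ by a smooth path and set
\[
M:=\int_0^1\is{\tr\big(v\,(\Theta_{h_t}+1)\big)}\,dt\,.
\]
By (i), $\tau(E,h)-\tau(E,h_0)=\log\G_0(h)-M$. On the other hand, $\frac d{dt}\log\G_k(h_t)=\is{\tr(v\,B_k)}$ and $\int_0^1\tr v\,dt=\varphi_h$, so that (ii) gives
\begin{equation}\label{Limit}
s_k:=\log\G_k(h)-k\is{\varphi_h}\longrightarrow M\quad\mbox{as}\quad k\to+\infty\,.
\end{equation}
The logarithm of the quotient in \eqref{Endpoint} is $2\,s_k-s_0-s_{2k}$. It is nonnegative by Theorem~\ref{Thm:Interp}, and it tends to $M-s_0=\tau(E,h_0)-\tau(E,h)$. This proves \eqref{Endpoint} and, by (v), Inequality~\eqref{Max}.

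\medskip Suppose now that equality holds, that is, $s_0=M$. The sequence $(s_k)$ is concave and convergent, hence nondecreasing. It is therefore constant, and \eqref{Equality} holds for all $k\ge1$.

Assume that $n_i>n_{i+1}$ for some $i$, and let $E'$ be the sum of the first $i$ summands. In view of \eqref{Sigma}, the condition $\sigma_i=0$ says that if $f\in V_k$ is orthogonal to $V_k^i$, then $f$ and $z\,f$ are orthogonal to $V_{k+1}^i$ in $V_{k+1}$. Take $f\in V_1\ominus V_1^i$ and $g\in V_1^i$. By iteration, for all $m\ge0$,
\[
\is{\frac{g^*Hf}{1+|z|^2}\;\frac{z^a\,\bar z^b}{(1+|z|^2)^m}}=0\,,\qquad0\le a,b\le m\,.
\]
By the Stone--Weierstrass theorem, the functions $z^a\,\bar z^b\,(1+|z|^2)^{-m}$ span a dense subspace of $C(\Sp^2)$. Hence $f$ and $g$ are orthogonal at every point. Since $V_1$ generates $E(1)$ and $V_1^i$ generates $E'(1)$, the sections in $V_1\ominus V_1^i$ generate the orthogonal complement of $E'(1)$, which is thus holomorphic. So $E$ splits both holomorphically and orthogonally. As $\tau$ is additive for such sums, each summand achieves equality in \eqref{Max}.

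By induction on the rank, it remains to consider the case $n_1=\dots=n_r=n$. Then \eqref{Equality} reads $pp^*=\frac{n+k}{n+k+1}$. If $e$ and $e'$ run through orthonormal bases of $V_k$ and $V_{k+1}$, this implies
\[
(1+|z|^2)\sum_ee(z)\,e(z)^*=\frac{n+k}{n+k+1}\sum_{e'}e'(z)\,e'(z)^*\,.
\]
In other words, $B_k/(n+k)$ does not depend on $k\ge1$. The leading term in (ii) shows that $B_k=n+k$, and the next one that $\Theta_h=n-1$. The bundle $E(1-n)$ is therefore flat. As the sphere is simply connected, it has a parallel orthonormal frame, which is holomorphic. This means that $h$ is standard.

\medskip To remove the assumption on $H^1(E)$ we need a special case of the comparison of Quillen metrics in an exact sequence \cite{BGS}. We derive it from (i) in order to fix the constants.

\begin{lemma}\label{Lem:Ext}
Let $0\to S\to E\to Q\to0$ be an exact sequence of holomorphic bundles, with metrics induced by a metric on $E$. Let $\beta$ be the off-diagonal block of $\db$ in the orthogonal decomposition $E=S\oplus Q$. Assume that the connecting map $\delta:H^0(Q)\to H^1(S)$ is an isomorphism, possibly between zero spaces. Then, with $\det\delta$ computed in orthonormal bases,
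\[
\tau(E)=\tau(S)+\tau(Q)+\log|\det\delta|^2-\|\beta\|^2\,.
\]
\end{lemma}

\begin{proof}
Let $b:=\dim H^1(S)$ and $h_t:=t\,h_S\oplus h_Q$ for $0<t\le1$. The holomorphic sections of $E$ are those of $S$, and its harmonic $(0,1)$-forms are those of $Q$. By (i), \eqref{ChernWeil} and the Riemann--Roch theorem,
\[
t\,\frac d{dt}\,\tau(E,h_t)=\dim H^0(S)-\deg S-\rk S-t\,\|\beta\|^2=b-t\,\|\beta\|^2\,.
\]
Hence $\tau(E,h_t)-b\log t+t\,\|\beta\|^2$ is constant, and it suffices to find its limit as $t\to0$.

The $\db$ operator of $(E,h_t)$ is unitarily equivalent to $D_\varepsilon:=(\db_S\oplus\db_Q)+\varepsilon\,\beta$, with $\varepsilon=\sqrt t$. Fix a positive threshold below the positive spectrum of $D_0^*D_0$. For $\varepsilon$ near $0$, the spectral subspaces of $D_\varepsilon^*D_\varepsilon$ and $D_\varepsilon D_\varepsilon^*$ below the threshold depend smoothly on $\varepsilon$, and so does the regularized product of the eigenvalues above it \cite{Quillen}. The latter tends to $e^{\tau(S)+\tau(Q)}$. Since $\delta s$ is the harmonic part of $\beta s$, the matrix of $D_\varepsilon$ in smooth orthonormal frames of the two subspaces is $\varepsilon\,(\delta\oplus0)+O(\varepsilon^2)$. For $\varepsilon\neq0$ it has rank $b$, because its kernel is $H^0(S)$. The product of the small positive eigenvalues is thus equivalent to $t^b\,|\det\delta|^2$, and the lemma follows.
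\end{proof}

For a general bundle, let $E_+$ be the sum of the summands of \eqref{Split} with $n_i\ge0$, and let $E_-:=E/E_+$. As $H^1(E_+)=0$ and $H^0(E_-)=0$, the lemma gives
\begin{equation}\label{PlusMinus}
\tau(E)=\tau(E_+)+\tau(E_-)-\|\beta\|^2\,.
\end{equation}
The case already treated applies to $E_+$ and to $K\otimes E_-^*$, and \eqref{Max} follows by (iv). Equality holds exactly when $\beta=0$ and both induced metrics are standard, that is, when $h$ is standard. This proves Theorem~\ref{Thm:Max}.

\section{Proof of Theorem~\ref{Thm:Onofri}}

Up to a constant, $\varphi_h$ is the sum of the functions $\varphi_\pm$ attached to $E_\pm$. Likewise $\dd=\dd_++\dd_-$, and
\[
\frac{|\nabla\varphi_h|^2}\dd\le\frac{|\nabla\varphi_+|^2}{\dd_+}+\frac{|\nabla\varphi_-|^2}{\dd_-}
\]
if both bundles are nonzero. By \eqref{PlusMinus} and (iv), we may therefore assume that $H^1(E)=0$. We are going to identify the deficit in \eqref{Main} with the deficit in \eqref{Max} for a bundle of rank $\dd$.

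\medskip Let $A:=H^0(E)$, with the scalar product defined by $h$, and let $N:=\dim A=\dd-r$. We also regard $A$ as a trivial flat bundle, and put $S:=K\otimes A$. The harmonic $(0,1)$-forms of $S$ are the forms $\kappa\otimes a$ with $a\in A$, where $\kappa:=(1+|z|^2)^{-2}\,d\bar z\otimes dz$ has pointwise norm $1$. Let $\mathrm{ev}_x:A\to E_x$ be the evaluation at $x$. On the orthogonal sum $\widetilde E:=S\oplus E$, whose metric we denote by $g_0$, consider the holomorphic structure
\[
\db=\begin{pmatrix}\db_S&\beta_0\\0&\db_E\end{pmatrix}\,,\qquad\beta_0:=\kappa\otimes\mathrm{ev}^*\,.
\]
Since $\is{\mathrm{ev}_x^*\,\mathrm{ev}_x}$ is the identity of $A$, we have $\|\beta_0\|^2=N$, and the connecting map is the isometry $a\mapsto\kappa\otimes a$. As $H^0(S)=0$ and $H^1(E)=0$, it follows that $\widetilde E$ has no cohomology, so that $\widetilde E\simeq\Ol(-1)^{\oplus\dd}$. By Lemma~\ref{Lem:Ext},
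\begin{equation}\label{Step1}
\tau(\widetilde E,g_0)=\tau(E,h)+N\,(\alpha_1-1)\,.
\end{equation}

Next we change the metric on $S$. For $j\ge0$, let $A_j\subset A$ be the holomorphic subbundle whose fibre at $x$ consists of the sections vanishing to order at least $j$ at $x$. This fibre is $\ell_x^{\,j}\,H^0(E(-j))$, where $\ell_x$ is a linear form vanishing at $x$. Hence
\[
A_j\simeq\Ol(-j)^{\oplus\rho_j}\,,\qquad\rho_j:=\sum_{i=1}^r(n_i-j)_+\,.
\]
Set $S_j:=K\otimes A_j$ and $L_j:=S_j\ominus S_{j+1}$ for $j\ge0$, and $L_{-1}:=E$.

We claim that $\widetilde E=\bigoplus_{j\ge-1}L_j$ is a decomposition of the type described in (iii). First, the range of $\mathrm{ev}^*$ is $A_1^\perp$, so $\beta_0$ takes its values in $L_0$. Second, differentiation with respect to the base point lowers the order of vanishing by at most one. Thus, if $b$ is a local holomorphic section of $A_{j+2}$, then $\partial_zb$ is a section of $A_{j+1}$. For any smooth section $a$ of $A_j\ominus A_{j+1}$, we deduce that
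\[
\langle\partial_{\bar z}a,b\rangle=-\,\langle a,\partial_zb\rangle=0\,.
\]
So $\partial_{\bar z}a$ is a section of $A_j\ominus A_{j+2}$, which proves the claim. Applying \eqref{ChernWeil} to $S_j\subset S$, with $\Theta_S=-2$ and $\deg S_j=-(j+2)\,\rho_j$, we find that $\|\beta_j\|^2=j\,\rho_j$ for $j\ge1$. These numbers do not depend on $h$.

For $0\le t\le1$, let $g_t$ be obtained by multiplying $g_0$ by $(j+1)^t$ on $L_j$, for each $j\ge0$. Then
\[
g_t^{-1}\dot g_t=\sum_{j\ge1}\log\big(\tfrac{j+1}j\big)\,P_j\,,\qquad\is{\tr\big(P_j\,(\Theta_{g_t}+1)\big)}=-\,(j+1)\,\rho_j+\big(\tfrac{j+1}j\big)^t\,j\,\rho_j\,,
\]
again by \eqref{ChernWeil}. Integrating (i), we obtain
\begin{equation}\label{Step2}
\tau(\widetilde E,g_1)=\tau(\widetilde E,g_0)-\sum_{j\ge1}\rho_j\,c_j\,,\qquad c_j:=1-(j+1)\log\tfrac{j+1}j\,.
\end{equation}
The definition of $\alpha_n$ gives $\alpha_1-\alpha_0=\frac12$ and $\alpha_{j+1}-2\,\alpha_j+\alpha_{j-1}=c_j$. Summing twice, we find
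\[
\sum_{i=1}^r\alpha_{n_i}=r\,\alpha_0+\frac N2+\sum_{j\ge1}\rho_j\,c_j\,.
\]
Together with \eqref{Step1} and \eqref{Step2}, this shows that
\[
\tau(\widetilde E,g_1)-\dd\,\alpha_0=\tau(E,h)-\sum_{i=1}^r\alpha_{n_i}\,.
\]

The metric induced by $g_1$ on $\det\widetilde E=K^N\otimes\det A\otimes\det E$ is a constant multiple of the product metric. Consequently $g:=e^{-\varphi_h/\dd}\,g_1$ satisfies $\tr(\Theta_g+1)=0$. By (i), the derivative of $\tau$ along the path $e^{t\,\varphi_h/\dd}\,g$ is
\[
-\,\frac t\dd\is{\varphi_h\,\Delta\varphi_h}=-\,\frac t{4\,\pi\,\dd}\ir{|\nabla\varphi_h|^2}\,.
\]
We arrive at the identity
\begin{equation}\label{Deficit}
\sum_{i=1}^r\alpha_{n_i}-\tau(E,h)-\frac1{8\,\pi\,\dd}\ir{|\nabla\varphi_h|^2}=\dd\,\alpha_0-\tau(\widetilde E,g)\,.
\end{equation}
Its right-hand side is nonnegative by Theorem~\ref{Thm:Max}, and \eqref{Main} is proved. As $\widetilde E$ has no cohomology, this sign also follows from the convexity of Donaldson's functional, which gives a second proof of the bound \eqref{Max}. The equality case of Theorem~\ref{Thm:Max} for $E$ itself is used below.

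\medskip We turn to the extremals, assuming that $N\ge1$. The right-hand side of \eqref{Deficit} vanishes if and only if $g$ is standard, that is, $\Theta_g=-1$. This amounts to saying that $\Theta_{g_1}$ is a multiple of the identity at each point.

This condition is conformally invariant. Indeed, let $U:=K^{-1}\otimes E$. The norm of $f\,dz\in A=H^0(K\otimes U)$ is given by $\frac1\pi\ir{|f|^2}$. If $s_a=f_a\,dz$ is an orthonormal basis of $A$, the off-diagonal block of $K^{-1}\otimes\widetilde E=A\oplus U$ is
\[
\xi\mapsto\sum_a\langle\xi,f_a\rangle\,d\bar z\otimes s_a\,.
\]
Neither these expressions nor the flag $(A_j)$ depend on $\mu$ or on the coordinate. The construction of $K^{-1}\otimes(\widetilde E,g_1)$ from the Hermitian bundle $U$ therefore commutes with pull-back by M\"obius transformations. Such a pull-back multiplies the Fubini--Study metric of $\Ol(n_i+1)$ by $J_\gamma^{(n_i+1)/2}$. Since standard metrics are extremal, so are all the metrics listed in the theorem.

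Conversely, assume that $\Theta_{g_1}=\omega-2$ for some real function $\omega$. As $\deg\widetilde E=-\,\dd$, we have $\is\omega=1$. We show that $\omega$ is the Jacobian of a M\"obius transformation. Put $a_{-1}:=0$, $a_0:=\beta_0$ and $a_j:=\beta_j/\sqrt j$ for $j\ge1$, and take adjoints with respect to $g_0$. Applying (iii) to $(S,g_0)$ and to $(\widetilde E,g_1)$, we obtain on $L_j$
\begin{align}
\Theta_{L_j}+j\,a_j\,a_j^*-(j+1)\,a_{j+1}^*\,a_{j+1}&=-\,2\,,&&j\ge0\,,\label{Toda1}\\
\Theta_{L_j}+(j+1)\,a_j\,a_j^*-(j+2)\,a_{j+1}^*\,a_{j+1}&=\omega-2\,,&&j\ge-1\,.\label{Toda2}
\end{align}
By subtraction,
\begin{equation}\label{CCR}
a_j\,a_j^*-a_{j+1}^*\,a_{j+1}=\omega\quad\mbox{on}\quad L_j\,,\quad j\ge0\,.
\end{equation}
Let $m:=n_1-1\ge0$ be the last index for which $L_m\neq0$. By \eqref{CCR} and \eqref{Toda1},
\[
a_m\,a_m^*=\omega\,,\qquad\Theta_{L_m}=-\,2-m\,\omega\,.
\]
Up to a nonzero constant factor, $a_m^*$ is the holomorphic map $K^{-1}\otimes L_m\to L_{m-1}$ induced by $\partial:A_m\to K\otimes(A_{m-1}/A_m)$ if $m\ge1$, and by evaluation if $m=0$. It is injective at every point, because $A_{m+1}=0$, so that a nonzero element of a fibre of $A_m$ vanishes exactly to order $m$. Hence $\omega>0$. The image is a holomorphic subbundle $R\subset L_{m-1}$, isometric to $K^{-1}\otimes L_m$ with its metric multiplied by $\omega$. It follows that
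\[
\Theta_R=-\,m\,\omega+\Delta\log\omega\,.
\]
On $R$ we have $a_m^*\,a_m=\omega$ and, if $m\ge1$, $a_{m-1}\,a_{m-1}^*=2\,\omega$ by \eqref{CCR}. For every $m\ge0$, Equation~\eqref{Toda2} with $j=m-1$ then shows that $\Theta_{L_{m-1}}$ acts on $R$ as $(2-m)\,\omega-2$. Comparing the curvature of $R$ with the ambient one, we get
\[
\Delta\log\omega+2\le2\,\omega\,.
\]
Both sides have integral $2$, so they are equal. The round metric multiplied by $\omega$ thus has Gauss curvature $1$, and $\omega=J_\gamma$ for some $\gamma$.

The curvature form of $K^{-1}\otimes(\widetilde E,g_1)$ is $\omega\,d\mu$. After pulling $U$ back by $\gamma^{-1}$, we may therefore assume that $\omega=1$. Then $\Delta\varphi_h=\dd\,(\omega-1)=0$, so $\varphi_h$ is constant and equality holds in \eqref{Max}. By Theorem~\ref{Thm:Max}, the metric is standard. This completes the proof of Theorem~\ref{Thm:Onofri}.

\medskip Let us finally write the result for matrix-valued functions. We define $\mathsf D_N(e^u)$ by \eqref{Form}, with polynomials $f$ taking their values in $\C^r$.

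\begin{corollary}\label{Cor:Toeplitz}
Let $u$ be a smooth function on $\Sp^2$ with values in the Hermitian $r\times r$ matrices. For every $N\ge1$,
\begin{equation}\label{Toeplitz}
\log\mathsf D_N(e^u)-N\is{\tr u}\le\frac N{N+1}\,\frac1{8\,\pi\,r}\ir{|\nabla\tr u|^2}+\W[u^\circ]\,.
\end{equation}
Equality holds if and only if $e^u=J_\gamma^{(N+1)/2}\,C$, with $C$ a constant positive definite matrix. The coefficient of the first term on the right is optimal, and so is the coefficient of $\W[u^\circ]$ if $r\ge2$. The left-hand side is concave and nondecreasing in $N$, and converges to $\W[u]$.
\end{corollary}

\begin{proof}
Take $E=\Ol(N-1)^{\oplus r}$ and $h_t=h_0\,e^{t\,u}$. Then $\Theta_{h_0}+1=N$ and $\dd=r\,(N+1)$. The derivative of $F_{h_t}$ is $\db\,\partial_{h_t}u$, and an integration by parts gives, as in \cite{Donaldson},
\[
\frac d{dt}\is{\tr(u\,\Theta_{h_t})}=\frac1\pi\ir{\big|e^{t\,u/2}\,(\partial_{\bar z}u)\,e^{-t\,u/2}\big|_{\rm HS}^2}\,.
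\]
Since $\int_0^1(1-t)\,e^{t\,s}\,dt=\Psi(s)$, we find that $M=N\is{\tr u}+\W[u]$, so that
\[
\tau(E,h_1)-r\,\alpha_N=\log\mathsf D_N(e^u)-N\is{\tr u}-\W[u]\,.
\]
Moreover $\W[u]=\W[u^\circ]+\frac1{8\pi r}\ir{|\nabla\tr u|^2}$. Inequality~\eqref{Toeplitz} and its equality cases now follow from Theorem~\ref{Thm:Onofri}, the automorphisms of $E$ being constant matrices. The last assertion follows from Theorem~\ref{Thm:Interp} and \eqref{Limit}.

The scalar extremals show that the first coefficient cannot be lowered. For $r\ge2$, let $P(z)$ be the orthogonal projection onto the line spanned by $(1,z,0,\dots,0)$, and take $u=-\,t\,P$. Its trace is constant. We have $\partial_{\bar z}P=P\,(\partial_{\bar z}P)\,(1-P)$ and $|\partial_{\bar z}P|_{\rm HS}=(1+|z|^2)^{-1}$, so that
\[
\W[u^\circ]=t^2\,\Psi(-t)=t-1+e^{-t}\,.
\]
On the other hand, $e^u=(1-P)+e^{-t}P$. The form \eqref{Form} with $1-P$ in place of $e^u$ has a kernel of dimension $N-1$, made of the polynomial multiples of $(1,z,0,\dots,0)$. The left-hand side of \eqref{Toeplitz} is therefore $-(N-1)\,t+N\,t+O(1)$, and the ratio of the two sides tends to $1$ as $t\to+\infty$.
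\end{proof}

The proof of Theorem~\ref{Thm:Onofri} describes the maximizers of the left-hand side of \eqref{Main}, but says nothing about its other critical points. In rank one, positively curved critical metrics are maximizers by \cite{Berman}. We do not know whether this remains true when $r\ge2$.

\end{document}
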